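\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Compressed Sensing from Any $k+1$ Fourier Magnitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study phaseless compressed sensing from plain Fourier magnitudes, without masks or randomness. In prime dimension, we prove that a generic real $k$-sparse vector is determined among all $k$-sparse vectors, up to sign, shift and reflection, by the magnitudes of \emph{any} $k+1$ pairwise non-conjugate Fourier coefficients. The only condition is that its support is not an arithmetic progression. For complex vectors, any $2k$ magnitudes suffice. Both counts are optimal for every such support and every choice of frequencies, whereas published guarantees for subsampled Fourier magnitudes require order $k^2$. The complex result follows from a theorem on sparse blind deconvolution, which is also sharp. The proofs reduce the measurements modulo a prime to a polynomial factorization problem and exploit the symmetries of its roots.
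\end{abstract}

\section{Introduction}

One of the first theorems of compressed sensing says that when $n$ is prime, a $k$-sparse vector of length $n$ is determined by any $2k$ of its Fourier coefficients \cite{CRT,Tao}. A diffraction experiment records only the moduli of these coefficients. Much of the theory of phaseless compressed sensing therefore works with a more tractable model, in which the measurement vectors are Gaussian. There, $O(k)$ magnitudes determine the signal \cite{WX}, and Hand and Voroninski \cite{HV} showed that a linear program recovers it from $O(k\log\frac nk)$ magnitudes and an anchor vector. They regard the Gaussian model as a step toward the Fourier one. For Fourier magnitudes, however, a $k^2$ barrier appears before any question of computation. The magnitudes are linear measurements of the autocorrelation, which typically has order $k^2$ nonzero entries, and the standard uniqueness arguments begin by recovering all of them. In this paper we determine the exact number of magnitudes needed, for arbitrary sets of frequencies.

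Concretely, let $n$ be an odd prime, let $\zeta=e^{2\pi i/n}$, and index vectors by $\Z_n$. Write
\[
\hat x(\omega)=\sum_{s\in\Z_n}x_s\zeta^{s\omega},\qquad (\tau_ax)_s=x_{s-a},\qquad (x^-)_s=x_{-s}.
\]
We observe $|\hat x_0(\omega)|$ for $\omega$ in a set $\Omega$, and we know only that $x_0$ has at most $k$ nonzero entries. A real $x_0$ cannot be told apart from the vectors $\pm\tau_ax_0$ and $\pm\tau_ax_0^-$, which we call \emph{equivalent} to it. The frequencies $\omega$ and $-\omega$ give the same magnitude for real vectors, so in that case we take $\Omega\subseteq\{0,\dots,\frac{n-1}2\}$.

We call a list of numbers \emph{generic} if it is algebraically independent over $\Q$. This holds with probability one under any joint density. Some such assumption is needed, as special vectors can share their entire power spectrum. Supports that are arithmetic progressions are also known to be ambiguous \cite{BE}; sets with at most two elements count as progressions. Our main results are the following.

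\begin{theorem}\label{thm:real}
Let $S\subset\Z_n$ be any set of $k$ elements that is not an arithmetic progression, and let $\Omega\subseteq\{0,\dots,\frac{n-1}2\}$ be any set with $|\Omega|\ge k+1$. Let $x_0\in\R^n$ be supported on $S$, with generic entries there. Then every $k$-sparse $x\in\R^n$ satisfying
\[
|\hat x(\omega)|=|\hat x_0(\omega)|\qquad\text{for all }\omega\in\Omega
\]
is equivalent to $x_0$.
\end{theorem}

\begin{theorem}\label{thm:bilinear}
Let $U,V\subset\Z_n$ have $k\ge2$ and $l\ge2$ elements, with $|U+V|\ge k+l$, and let $\Omega\subseteq\Z_n$ be any set with $|\Omega|\ge k+l$. Let $u_0,v_0\in\C^n$ be supported on $U$ and $V$, with jointly generic entries there. Suppose that $u$ is $k$-sparse, $v$ is $l$-sparse, and $\hat u\hat v=\hat u_0\hat v_0$ on $\Omega$. Then for some $c\ne0$ and $a\in\Z_n$,
\[
(u,v)=(c\,\tau_au_0,\ c^{-1}\tau_{-a}v_0),
\]
or else $k=l$ and the same holds with $u_0$ and $v_0$ exchanged.
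\end{theorem}

Theorem~\ref{thm:bilinear} concerns blind deconvolution, but it contains phase retrieval of complex vectors.

\begin{corollary}\label{cor:complex}
Let $S\subset\Z_n$ have $k$ elements and not be an arithmetic progression, and let $\Omega\subseteq\Z_n$ with $|\Omega|\ge2k$. Let $x_0\in\C^n$ be supported on $S$, with jointly generic real and imaginary parts there. Then every $k$-sparse $x\in\C^n$ with $|\hat x|=|\hat x_0|$ on $\Omega$ is a unimodular multiple of a shift of $x_0$ or of $\overline{x_0^-}$.
\end{corollary}

Since the frequencies are arbitrary, low frequencies may be lost behind a beam stop and high frequencies beyond a resolution limit. We can also allow corrupted data, and non-periodic objects of any size and dimension.

\begin{corollary}\label{cor:robust}
Let $x_0$ and $\Omega$ be as in Theorem~\ref{thm:real}.
\begin{itemize}
\item[(a)] If $|\Omega|\ge k+1+2t$ and up to $t$ magnitudes are altered arbitrarily, then every real $k$-sparse vector matching all but $t$ of the data is equivalent to $x_0$.
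\item[(b)] There is $C=C(x_0,\Omega)$ such that every real $k$-sparse $x$ is within distance $C\max_{\omega\in\Omega}\bigl||\hat x(\omega)|-|\hat x_0(\omega)|\bigr|$ of a vector equivalent to $x_0$.
\end{itemize}
Moreover, consider a real $k$-sparse array on $\{0,\dots,L-1\}^D$ with generic nonzero entries, whose support is not an arithmetic progression in $\Z^D$. Put $M=2L-1$ and let $n\ge M^D$ be an odd prime.
\begin{itemize}
\item[(c)] The moduli of its Fourier transform at any $k+1$ of the points $\frac{2\pi\omega}n(1,M,\dots,M^{D-1})$, $0\le\omega\le\frac{n-1}2$, determine it among real $k$-sparse arrays on the same box, up to sign, translation and point reflection.
\end{itemize}
\end{corollary}

No measurement can be spared.

\begin{proposition}\label{prop:sharp}
Replace the lower bound on $|\Omega|$ in Theorem~\ref{thm:real}, Theorem~\ref{thm:bilinear} or Corollary~\ref{cor:complex} by $|\Omega|=k$, $k+l-1$ or $2k-1$, respectively. Then, for every admissible support and every such $\Omega$, the conclusion fails on a nonempty open set of signals.
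\end{proposition}

Thus, for identifying a generic sparse vector of prime length, every set of frequencies is optimal, and one measurement beyond the number of unknown parameters pays for both the missing phases and the unknown support.

\section{Comparison to prior work}

For measurement vectors in general position, $2k$ magnitudes determine every real $k$-sparse vector \cite{WX,AT}. For Gaussian vectors, \cite{VX} proves recovery from $O(k\log\frac nk)$ magnitudes by a nonconvex $\ell_1$ program, and \cite{HV} gives a convex program when an anchor is available. These arguments use the genericity or independence of the measurement vectors. In Theorem~\ref{thm:real} the measurement vectors are fixed and may be chosen adversarially among the Fourier vectors.

For subsampled Fourier magnitudes, Ohlsson and Eldar \cite{OE} show that $2(k^2-k+1)$ measurements suffice under conditions on the signal. Beinert and Plonka \cite{BPprony} use Prony's method with order $k^2$ equispaced samples. These results rest on supports whose pairwise differences are distinct, as does the uniqueness theorem of \cite{RCLV}. Such supports have $O(\sqrt n)$ elements. Jaganathan, Oymak and Hassibi \cite{JOH} prove generic uniqueness for every support that is not a progression, but from the complete aperiodic autocorrelation. Our results use $k+1$ numbers, allow repeated differences and wrap-around, and hold for $k$ up to $\frac{n-1}2$.

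Bendory and Edidin \cite{BE} conjectured that the \emph{complete} periodic power spectrum determines a generic $k$-sparse vector with $k\le n/2$, provided its autocorrelation has more than $k$ nonzero entries up to symmetry. Edidin and Suresh \cite{ES} proved an analogue for sparsity in a generic basis. Zhang and Zhang \cite{ZZ} proved local stability on random supports of size $n^{1-\epsilon}$. For prime $n$, the conjecture is the extreme case of Theorem~\ref{thm:real} in which nothing is subsampled. Our subject is the opposite extreme, where the autocorrelation cannot be computed linearly from the data.

In blind deconvolution, identifiability near the parameter count is known for generic subspaces and dictionaries \cite{LLB,KK}. For sparsity in the standard basis, Choudhary and Mitra \cite{CM} exhibit families of ambiguous supports. Theorem~\ref{thm:bilinear} gives a positive result in that basis, under a single condition on the sumset.

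Several ideas below come from elsewhere. Reduction modulo $\zeta-1$ is the classical route to Chebotar\"ev's theorem on Fourier minors \cite{SL,Tao}. The ambiguities that survive this reduction are the root flips of one-dimensional phase retrieval \cite{BPamb}. Studying the solutions of a system through its monodromy is standard \cite{Harris}. Identifying a combinatorial structure from its variety of measurements follows \cite{GTT}. That one measurement beyond the dimension identifies a generic point is known when the measurements are \emph{generic} members of a suitable family \cite{GGU}. What we add is a set of symmetries that is present for all supports and all frequency sets at once.

Our results concern identifiability only. We give no efficient decoder, the constant in Corollary~\ref{cor:robust}(b) is not explicit, and we do not settle the computational question about Gaussian initialization posed in \cite{HV}. Primality matters as well: for composite $n$, a set $\Omega$ inside a proper subgroup sees only an aliased copy of the signal.

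\section{Proof}

Modulo the prime $\pi=\zeta-1$, the Fourier transform of a $k$-sparse vector becomes a polynomial of degree less than $k$, whatever the support. With one measurement left out, the solutions on every candidate support can then be listed explicitly, and they are permuted by a large group. A false solution that also matched the last measurement would force that measurement to be invariant under too much of the group.

Besides Hensel's lemma and B\'ezout's theorem, we use two published results, which we state in full.

\begin{theorem}[Cauchy--Davenport and Vosper \cite{Vosper}]\label{thm:vosper}
For nonempty $A,B\subseteq\Z_n$ with $n$ prime, $|A+B|\ge\min(n,|A|+|B|-1)$. If $|A|,|B|\ge2$ and $|A+B|=|A|+|B|-1\le n-2$, then $A$ and $B$ are arithmetic progressions.
\end{theorem}

\begin{theorem}[Lazarsfeld {\cite[Theorem 4.1]{Laz}}]\label{thm:laz}
If a smooth complex projective variety $Y$ of dimension $N\ge1$ admits a surjective morphism $\mathbb P^N\to Y$, then $Y\cong\mathbb P^N$.
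\end{theorem}

The set $S-S$ has odd cardinality. So Theorem~\ref{thm:vosper} gives
\begin{equation}\label{eq:diff}
|S-S|\ge2k+1\quad\text{if $|S|=k$, $n\ge2k+1$, and $S$ is not a progression.}
\end{equation}

Write $\C^S$ for the vectors supported in $S$, and $e_s$ for the standard basis vectors. Let $\mathcal O$ be the localization of $\Z[\zeta]$ at $(\pi)$. It is a discrete valuation ring with residue field $\F_n$.

\begin{lemma}\label{lem:vand}
For every $S\subseteq\Z_n$ with $k$ elements, $\C^S$ has a basis $b_0,\dots,b_{k-1}$, with entries in $\Q(\zeta)$, such that $\hat b_j(\omega)\in\mathcal O$ and $\hat b_j(\omega)\equiv\omega^j\pmod\pi$ for all $j$ and $\omega$. In particular, the Fourier transform of a nonzero $k$-sparse vector has at most $k-1$ zeros.
\end{lemma}

\begin{proof}
Let $S=\{s_0,\dots,s_{k-1}\}$ and $0\le\omega<n$. The divided difference of $z\mapsto z^\omega$ at $\zeta^{s_0},\dots,\zeta^{s_j}$ is, as a function of $\omega$, the Fourier transform of a vector with support exactly $\{s_0,\dots,s_j\}$. These $k$ vectors form a basis. The divided difference equals the complete homogeneous symmetric polynomial of degree $\omega-j$ in the nodes, or $0$ if $\omega<j$. This is a sum of $\binom\omega j$ powers of $\zeta$, so it is congruent to $\binom\omega j$. An invertible triangular change of basis with integer coefficients replaces $\binom\omega j$ by $\omega^j$. Finally, for any $k$ distinct frequencies, $\det(\hat b_j(\omega))$ reduces to a nonzero Vandermonde determinant.
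\end{proof}

The last assertion is Chebotar\"ev's theorem. Given $x=\sum\xi_jb_j$, we call $\sum\xi_jT^j$ the \emph{polynomial of $x$}.

\begin{lemma}\label{lem:shift}
Let $|S|=|S'|=k<n$ and let $\sigma:\C^S\to\C^{S'}$ be a nonzero linear map. Suppose that for at least $2k$ frequencies $\omega$ there is a constant $c_\omega$ with $\widehat{\sigma x}(\omega)=c_\omega\hat x(\omega)$ for all $x$. Then $\sigma=c\,\tau_a$ for some $c$ and $a$.
\end{lemma}

\begin{proof}
For $s\in S$, the vector $w_s=\tau_{-s}\sigma e_s$ is $k$-sparse, and $\hat w_s(\omega)=c_\omega$ at these frequencies. By Lemma~\ref{lem:vand}, all the $w_s$ equal a single vector $w\neq0$. Then $\operatorname{supp}(w)+S\subseteq S'$, so $|\operatorname{supp}(w)|=1$ by Theorem~\ref{thm:vosper}.
\end{proof}

We treat two settings in parallel, discarding surplus frequencies in each.
\begin{itemize}
\item \emph{Quadratic setting.} Here $X=\C^S$, $|\Omega|=k+1$, and $p_\omega(x)=\hat x(\omega)\hat x(-\omega)$. For real $x$ this is $|\hat x(\omega)|^2$.
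\item \emph{Bilinear setting.} Here $X=\{u\otimes v:u\in\C^U,v\in\C^V\}$, $|\Omega|=k+l$, and $p_\omega(u\otimes v)=\hat u(\omega)\hat v(\omega)$, which is linear in $u\otimes v$.
\end{itemize}
In both cases $|\Omega|=\dim X+1$. Write $\Omega=\Omega_0\cup\{\eta\}$ with $|\Omega_0|=\dim X$, and set
\[
\Psi=(p_\omega)_{\omega\in\Omega_0},\qquad \Phi=(p_\omega)_{\omega\in\Omega}.
\]
By Lemma~\ref{lem:vand}, $\Psi$ vanishes on $X$ only at the origin. Hence $\|\Psi(z)\|$ is comparable to $\|z\|^2$ in the quadratic setting and to $\|z\|$ in the bilinear one. The fibers of $\Psi$ are therefore compact affine varieties, so they are finite. By B\'ezout's theorem they have at most
\begin{equation}\label{eq:bezout}
2^k\qquad\text{and}\qquad\binom{k+l-2}{k-1}
\end{equation}
points, respectively. The second number is the degree of the variety of rank-one $k\times l$ matrices.

Let $X'$ be the corresponding space for other supports of the same sizes; we allow $X'=X$. A \emph{partner} of $z\in X$ is a point $z'\in X'$ with $\Phi(z')=\Phi(z)$. Partners satisfy $\|z'\|\le C\|z\|$, with $C$ independent of $z$. A point of $X$ is generic if it lies on no proper subvariety defined over $\Qb$. Since $\Psi$ has finite fibers, $z$ is generic if and only if $\Psi(z)$ is. So partners of generic points are generic.

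We use three standard facts.
\begin{itemize}
\item[(i)] Generic points are dense, and the field automorphisms of $\C$ over $\Qb$ permute them transitively.
\item[(ii)] A number fixed by every automorphism of $\C$ over $\Qb(z)$ lies in $\Qb(z)$.
\item[(iii)] A rational function bounded by $C\|x\|^j$ at all generic $x\in\C^N$ has no poles, so it is a form of degree $j$. Likewise, a bound $C\|u\|^j\|v\|^j$ gives a form of bidegree $(j,j)$.
\end{itemize}

\begin{lemma}\label{lem:linear}
Let $z\in X$ be generic, with a partner $z'\in X'$. Let $w$ be a linear map over $\Qb$ whose zero set in $X'$ has codimension at least $2$. Suppose every automorphism of $\C$ over $\Qb(z)$ sends $w(z')$ to $\pm w(z')$. Then the entries of $w(z')$ are linear forms in $z$ with coefficients in $\Qb$.
\end{lemma}

\begin{proof}
We work with polynomials in $x$, or in $(u,v)$, choosing a generic factorization $z=u\otimes v$ in the bilinear setting. Let $w_j$ be the entries of $w(z')$. Since $z'$ is generic, we may assume $w_1\ne0$. By (i)--(iii) and the bound on partners, each product $w_iw_j$ is a form of degree $2$ in $z$. Write $w_1^2=Df_1^2$, with polynomials $D,f_1$ and $D$ squarefree. Then $w_j=\sqrt D f_j$ with $f_j$ rational. As $Df_j^2$ is a polynomial, so is $f_j$.

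Suppose $D$ is not constant. Its zero set gives a subset $H\subset X$ of codimension one. By (i), every generic point has a partner at which $w_j^2=Df_j^2$ for all $j$. Partners are locally bounded, so by taking limits, every point of $H$ has a partner at which $w=0$. Thus $\Phi(H)\subseteq\Phi(X'\cap\{w=0\})$. The left side has dimension $\dim X-1$ because $\Phi$ has finite fibers. The right side has dimension at most $\dim X-2$, a contradiction.

So $D$ is constant. Each $w_j$ is then a polynomial whose square is a form of degree $2$ in $z$.
\end{proof}

The next lemma is where the hypotheses on the supports enter.

\begin{lemma}\label{lem:relation}
Under the hypotheses of Theorem~\ref{thm:bilinear}, no nonzero linear form vanishes on $\Phi(X)$. Under those of Theorem~\ref{thm:real}, no nonzero linear or quadratic form vanishes on $\Phi(X)$.
\end{lemma}

\begin{proof}
In the bilinear setting, $\sum c_\omega p_\omega=0$ means that $\sum_\omega c_\omega\zeta^{t\omega}$ vanishes for all $t\in U+V$. There are $k+l$ terms and at least $k+l$ zeros, so $c=0$ by Lemma~\ref{lem:vand}.

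In the quadratic setting $n\ge2k+1$, because $|\Omega|=k+1$. Suppose $\sum c_\omega p_\omega=0$ with $c\ne0$. We may take $c$ to have entries in $\Q(\zeta)$. The even function
\[
g(t)=\sum_{\omega\in\Omega}c_\omega(\zeta^{t\omega}+\zeta^{-t\omega})
\]
then vanishes on $S-S$. It is the Fourier transform of a nonzero vector supported on $\Omega\cup(-\Omega)$. Apply Lemma~\ref{lem:vand} to this support and rescale by a power of $\pi$. Then $g$ reduces modulo $\pi$ to a nonzero polynomial over $\F_n$ of degree at most $\min(2k+1,n-1)$. That polynomial is even, so its degree is at most $2k$. By \eqref{eq:diff} it has at least $2k+1$ roots, which is impossible. Hence the $p_\omega$ are linearly independent on $\C^S$.

Now suppose that a quadratic form of rank $r\ge1$ vanishes on $\Phi(X)$. It is a nondegenerate form in $r$ independent linear combinations $q_1,\dots,q_r$ of the $p_\omega$. If $r\le2$, it splits into linear factors, one of which vanishes on $\Phi(X)$. We have just excluded this.

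If $r=3$, we may arrange that $q_1q_2=q_3^2$. By unique factorization, $q_1=\alpha^2$, $q_2=\beta^2$ and $q_3=\alpha\beta$ for independent linear forms $\alpha=\sum\alpha_sx_s$ and $\beta=\sum\beta_sx_s$. Every $p_\omega$ contains each $x_s^2$ with coefficient $1$. Hence $\alpha_s^2$ and $\alpha_s\beta_s$ do not depend on $s$. This makes $\beta$ a multiple of $\alpha$, a contradiction.

If $r\ge4$, the common zero set of $q_1,\dots,q_r$ is the preimage under $\Phi$ of a subspace of dimension $k+1-r$. So it is a cone in $\C^S$ of dimension at most $k+1-r$, and a general subspace of dimension $r-1$ meets it only at $0$. On that subspace, $(q_1:\dots:q_r)$ defines a morphism from $\mathbb P^{r-2}$ to a smooth quadric of dimension $r-2$. It is given by forms of positive degree with no common zero, so it is finite and hence surjective. A smooth quadric of dimension at least $2$ is not a projective space. This contradicts Theorem~\ref{thm:laz}.
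\end{proof}

For both main proofs, take indeterminates $\lambda,\rho_1,\dots,\rho_d$, and let $R$ be the completion of the localization of $\Z[\zeta][\lambda,\rho_1,\dots,\rho_d]$ at $(\pi)$. It is a complete discrete valuation ring of characteristic zero, with residue field $\F_n(\lambda,\rho_1,\dots,\rho_d)$. Signed permutations of the $\rho_i$ act on $R$ and fix $\mathcal O$. The ring $R$ has the cardinality of the continuum. Hence an algebraic closure of its fraction field is isomorphic to $\C$ over $\Q(\zeta)$, and the isomorphism can be chosen to send a given generic point of $X$ to any generic complex point of $X$. In formulas over $R$, frequencies are represented by integers in $[0,n)$.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Note that $k\ge3$, and take $d=k-1$. We must show that for every $S'$ with $k$ elements, each partner of $x_0$ in $\C^{S'}$ is equivalent to $x_0$.

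\smallskip\noindent\emph{Step 1: all solutions of the first $k$ equations.}
Put
\[
y_\omega=\lambda^2\prod_{i=1}^d(\rho_i^2-\omega^2),\qquad\omega\in\Omega_0 .
\]
These are $k$ independent linear combinations of the coefficients of $\lambda^2\prod(\rho_i^2-T)$, so they are algebraically independent. Consider the system $\Psi(x)=y$ on any support $S'$ of size $k$. In the coordinates of Lemma~\ref{lem:vand} it has coefficients in $R$. Modulo $\pi$ it becomes
\[
P(\omega)P(-\omega)=y_\omega\quad(\omega\in\Omega_0),\qquad\deg P\le d,
\]
which does not depend on $S'$. It has the $2^k$ distinct solutions $\pm P_\eps$, where
\[
P_\eps(T)=\lambda\prod_{i=1}^d(T-\eps_i\rho_i),\qquad\eps\in\{\pm1\}^d .
\]

The Jacobian at $P=P_\eps$ is invertible. Indeed, let $H$ lie in its kernel. Then $P(T)H(-T)+P(-T)H(T)$ is a polynomial of degree at most $d$ in $T^2$. It vanishes at $d+1$ distinct values of $T^2$, so it is zero. Since $P(T)$ and $P(-T)$ are coprime, $H=cP$ for a constant $c$, and then $2c=0$.

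By Hensel's lemma, each $P_\eps$ lifts to a unique solution $x_{S',\eps}$ with coordinates in $R$. It is generic because $y$ is. We identify the algebraic closure of the fraction field of $R$ with $\C$ in such a way that $x_{S,\one}=x_0$, where $\one=(1,\dots,1)$. By \eqref{eq:bezout}, the vectors $\pm x_{S',\eps}$ are all the complex solutions on $S'$.

Let $\gamma_{S'}(\eps)=p_\eta(x_{S',\eps})\in R$ be the remaining measurement. The partners of $x_0$ on $S'$ are exactly the $\pm x_{S',\eps}$ for which
\begin{equation}\label{eq:match}
\gamma_{S'}(\eps)=\gamma_S(\one).
\end{equation}
A signed permutation $g$ of the $\rho_i$ fixes $y$ and permutes the $P_\eps$ through its natural action on $\{\pm1\}^d$. By uniqueness of the lifts,
\begin{equation}\label{eq:equiv}
g\bigl(\gamma_{S'}(\eps)\bigr)=\gamma_{S'}(g\eps)\qquad\text{for all }S',\ \eps,\ g.
\end{equation}

\smallskip\noindent\emph{Step 2: only $\eps=\pm\one$ can satisfy \eqref{eq:match}.}
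We first show that $\gamma_S$ takes at least three values. Its values are those of $p_\eta$ on $\Psi^{-1}(y)\cap\C^S$, so they are permuted by the automorphisms of $\C$ over $\Qb(y)$. Suppose they are $\gamma_1$ and $\gamma_2$, possibly equal. Since $|p_\eta|\le C\|\Psi\|$, facts (i)--(iii) show that $\gamma_1+\gamma_2=a(y)$ and $\gamma_1\gamma_2=b(y)$ for a linear form $a$ and a quadratic form $b$. Then
\[
p_\eta^2-a(\Psi)\,p_\eta+b(\Psi)
\]
vanishes at the generic point $x_0$, and hence on all of $\C^S$. This contradicts Lemma~\ref{lem:relation}.

Let $\delta_{ij}$ be the sign vector with $-1$ exactly in the two positions $i\neq j$. We claim that
\begin{equation}\label{eq:flip}
\gamma_S(\delta_{ij})\ne\gamma_S(\one).
\end{equation}
Suppose equality holds for one pair. Applying permutations in \eqref{eq:equiv} gives equality for all pairs. Applying sign changes then gives $\gamma_S(\delta_{ij}\eps)=\gamma_S(\eps)$ for all $i,j,\eps$. So $\gamma_S(\eps)$ depends only on $\prod\eps_i$ and takes at most two values, which we have excluded.

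Now suppose \eqref{eq:match} holds and $\eps_i\ne\eps_j$. Applying the transposition of $\rho_i$ and $\rho_j$ to \eqref{eq:match} gives $\gamma_{S'}(\delta_{ij}\eps)=\gamma_S(\one)$. Applying the sign change $\delta_{ij}$ instead gives $\gamma_{S'}(\delta_{ij}\eps)=\gamma_S(\delta_{ij})$. Together these contradict \eqref{eq:flip}. Hence $\eps=\pm\one$.

\smallskip\noindent\emph{Step 3: linear partners are equivalent.}
Let $z=x_{S_1,\one}$ and $z'=x_{S_2,\theta\one}$ be partners, where $S_1,S_2$ are any supports of size $k$ and $\theta=\pm1$. Suppose $z'=\sigma z$ for a linear map $\sigma$ over $\Qb$. We claim that $z'=\pm\tau_az$ if $\theta=1$, and $z'=\pm\tau_az^-$ if $\theta=-1$, for some $a$.

As $z$ is generic, $p_\omega(\sigma x)=p_\omega(x)$ holds identically for each $\omega\in\Omega$. By unique factorization, for each $\omega\in\Omega\cup(-\Omega)$ the linear form $\widehat{\sigma x}(\omega)$ is an algebraic multiple of $\hat x(\omega)$ or of $\hat x(-\omega)$. For $\omega\ne0$, the ratio $\widehat{z'}(\omega)/\hat z(-\theta\omega)$ is a unit of $R$ with residue
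\[
\pm P_\one(\theta\omega)/P_\one(-\theta\omega).
\]
This residue is transcendental over $\F_n$, so the ratio is not an algebraic number. Therefore $\widehat{\sigma x}(\omega)=c_\omega\hat x(\theta\omega)$ on all of $\Omega\cup(-\Omega)$, a set of at least $2k+1$ frequencies. Lemma~\ref{lem:shift}, applied after a reflection if $\theta=-1$, gives $z'=c\,\tau_az$ or $z'=c\,\tau_az^-$, respectively. Finally, $c^2=1$ because $p_\omega(z')=p_\omega(z)\ne0$.

\smallskip\noindent\emph{Step 4: every partner is linear.}
The automorphisms of $\C$ over $\Qb(x_0)$ permute the partners of $x_0$ on $S'$. If only one of $\eps=\pm\one$ satisfies \eqref{eq:match}, there are just two partners $\pm x'$. Lemma~\ref{lem:linear}, with $w$ the identity, shows that $x'$ is linear in $x_0$. Step 3 then finishes the proof.

Suppose both signs satisfy \eqref{eq:match}, and write $x'=x_{S',\one}$ and $x''=x_{S',-\one}$. Applying the sign change $-\one$ to $\gamma_{S'}(\one)=\gamma_S(\one)$ gives
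\[
\gamma_S(-\one)=\gamma_{S'}(-\one)=\gamma_S(\one).
\]
For $k=3$ this contradicts \eqref{eq:flip}, so $k\ge4$.

The partners of $x'$ on $S'$ are $\pm x'$ and $\pm x''$. An automorphism over $\Qb(x')$ fixes $x'$, so it sends $x''$ to $\pm x''$. By Lemma~\ref{lem:linear} and Step 3, $x''=\pm Jx'$ for a reflection $Jx=\tau_ax^-$. Both vectors have support exactly $S'$, so $J$ preserves $\C^{S'}$.

The partners of $x_0$ on $S'$ are thus $\pm x'$ and $\pm Jx'$. Every automorphism over $\Qb(x_0)$ therefore preserves each of $x'+Jx'$ and $x'-Jx'$ up to sign. The reflection fixes exactly one point of $\Z_n$. So the kernels of $I+J$ and $I-J$ in $\C^{S'}$ have codimensions $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$, both at least $2$. By Lemma~\ref{lem:linear}, the vectors $x'\pm Jx'$ are linear in $x_0$, and hence so is $x'$. By Step 3, all four partners are equivalent to $x_0$.
\end{proof}

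\begin{proof}[Proof of Theorem~\ref{thm:bilinear}]
Assume $k\le l$ and take $d=k+l-2$. Let $X'$ correspond to any supports $U',V'$ of sizes $k,l$. Call $z'$ a \emph{trivial variant} of $z$ if their factors are related as in the theorem. We must show that every partner of $z_0=u_0\otimes v_0$ in $X'$ is a trivial variant of it.

\smallskip\noindent\emph{Step 1: all solutions of the first $d+1$ equations.}
Put $y_\omega=\lambda\prod_{i=1}^d(\omega-\rho_i)$ for $\omega\in\Omega_0$. These are again algebraically independent. Look for solutions of $\Psi(u\otimes v)=y$ in $X'$ for which the polynomial of $u$ is monic of degree $k-1$. Modulo $\pi$, the system reads $P(\omega)Q(\omega)=y_\omega$. For each $A\subset\{1,\dots,d\}$ with $|A|=k-1$ it has the solution
\[
P_A=\prod_{i\in A}(T-\rho_i),\qquad Q_A=\lambda\prod_{i\notin A}(T-\rho_i).
\]
A vector $(H,H')$ in the kernel of the Jacobian has $\deg H\le k-2$ and $\deg H'\le l-1$. The polynomial $HQ_A+P_AH'$ has degree at most $d$ and has $d+1$ roots, so it is zero. Since $P_A$ and $Q_A$ are coprime, $H=H'=0$.

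Hensel's lemma therefore gives distinct solutions $z_{X',A}$. By \eqref{eq:bezout} there are no others. Fix one set $A$, and choose the identification with $\C$ so that $z_{X,A}=z_0$. Put $\gamma_{X'}(B)=p_\eta(z_{X',B})$. As before, $g(\gamma_{X'}(B))=\gamma_{X'}(gB)$ for every permutation $g$ of the $\rho_i$.

\smallskip\noindent\emph{Step 2: only $A$ and its complement can match.}
The function $\gamma_X$ is not constant. Otherwise, facts (i)--(iii) would make $p_\eta$ a linear combination of the entries of $\Psi$, contrary to Lemma~\ref{lem:relation}.

Suppose $\gamma_{X'}(B)=\gamma_X(A)$. This element of $R$ is fixed by every permutation that preserves $A$ and by every permutation that preserves $B$. If the partitions $\{A,A^c\}$ and $\{B,B^c\}$ differ, these permutations generate the whole symmetric group, and then $\gamma_X$ is constant. Hence $B=A$, or else $k=l$ and $B=A^c$.

\smallskip\noindent\emph{Step 3: linear partners are trivial variants.}
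Let $z=u\otimes v$ be generic, with a partner $z'$ that is linear in $z$ over $\Qb$. Then $z'$ is a rank-one matrix of bilinear forms in $(u,v)$. By unique factorization, $z'=f\otimes h$ for vectors $f,h$ of bihomogeneous polynomials whose bidegrees add up to $(1,1)$. Neither is constant, because $z'$ is generic and $k,l\ge2$. If $h$ is linear in $u$, genericity forces $l\le k$. In that case $k=l$, and we exchange $f$ and $h$. So we may assume $f=\sigma u$ and $h=\sigma'v$, with $\sigma,\sigma'$ linear.

The identity $\widehat{\sigma u}(\omega)\widehat{\sigma'v}(\omega)=\hat u(\omega)\hat v(\omega)$ gives
\[
\widehat{\sigma u}(\omega)=c_\omega\hat u(\omega),\qquad\widehat{\sigma'v}(\omega)=c_\omega^{-1}\hat v(\omega)\qquad(\omega\in\Omega).
\]
Since $|\Omega|\ge2k$, Lemma~\ref{lem:shift} gives $\sigma=c\,\tau_a$. For each basis vector $e_t$ in the domain of $\sigma'$, the vector $\sigma'e_t-c^{-1}\tau_{-a}e_t$ is $(l+1)$-sparse, and its Fourier transform vanishes on $\Omega$. It is zero by Lemma~\ref{lem:vand}. Thus $\sigma'=c^{-1}\tau_{-a}$.

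\smallskip\noindent\emph{Step 4: every partner is linear.}
If $z_0$ has exactly one partner in $X'$, Lemma~\ref{lem:linear} and Step 3 apply directly. Otherwise $k=l$, and the partners are $z'=z_{X',A}$ and $z''=z_{X',A^c}$. If $k=2$, exchanging $\rho_1$ and $\rho_2$ gives $\gamma_X(A^c)=\gamma_{X'}(A^c)=\gamma_X(A)$, so $\gamma_X$ is constant. Hence $k\ge3$.

The partners of $z'$ in $X'$ are $z'$ and $z''$, so every automorphism over $\Qb(z')$ fixes $z''$. By Lemma~\ref{lem:linear} and Step 3, $z''$ is a trivial variant of $z'$. No nonzero shift preserves $U'$, and $z''\ne z'$, so this variant exchanges the two factors. Thus $V'$ is a translate of $U'$. When we identify the two sets by this translation, $z''$ is the transpose of $z'$.

Automorphisms over $\Qb(z_0)$ now fix $z'+z''$ and preserve $z'-z''$ up to sign. Among $k\times k$ matrices of rank at most one, the antisymmetric ones have codimension $2k-1$ and the symmetric ones have codimension $k-1\ge2$. By Lemma~\ref{lem:linear}, $z'\pm z''$ are linear in $z_0$. Hence so are $z'$ and $z''$, and Step 3 completes the proof.
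\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
The Fourier transform of $x^*=\overline{x^-}$ is $\overline{\hat x}$. The nonzero entries of $x_0$ and $x_0^*$ are jointly generic, and their supports are $S$ and $-S$. Since $n\ge2k$ is odd, \eqref{eq:diff} gives $|S-S|>2k$. Theorem~\ref{thm:bilinear}, applied to $(u_0,v_0)=(x_0,x_0^*)$ and $(u,v)=(x,x^*)$, shows that $x=c\,\tau_ax_0$ or $x=c\,\tau_ax_0^*$. The transform of the generic vector $x_0$ has no zeros, so $|c|=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
(a) Such a vector has the same magnitudes as $x_0$ at $|\Omega|-2t\ge k+1$ or more frequencies, so Theorem~\ref{thm:real} applies.

(b) Otherwise, the ratio of the distance to the data error tends to infinity along some sequence $x_j$, which we may take in a fixed space $\R^{S'}$ with $|S'|=k$. The sequence is bounded because $\|\Psi(x)\|\ge c\|x\|^2$. So a subsequence converges to some $x'$ with zero data error. By Theorem~\ref{thm:real}, $x'$ is equivalent to $x_0$. It is therefore a generic point of $\C^{S'}$, so its magnitudes are nonzero and the Jacobian of $\Psi$ at $x'$ is invertible. By the inverse function theorem the ratio is bounded near $x'$, a contradiction.

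(c) Flatten the box into $\Z_n$ by $\varphi(s)=\sum_is_iM^{i-1}$. The stated samples are the Fourier magnitudes of the flattened vector. There are no carries in base $M$, so for points of the box,
\[
\varphi(a)+\varphi(b)\equiv\varphi(a')+\varphi(b')\pmod n\quad\Longleftrightarrow\quad a+b=a'+b'.
\]
Hence the flattened support is not a progression. For the same reason, a shift or reflection between two flattened arrays comes from a translation or point reflection in $\Z^D$. Now apply Theorem~\ref{thm:real}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In the real case, data at $k$ frequencies are interpolated by a unique even trigonometric polynomial of degree less than $k$, since the numbers $\cos(2\pi\omega/n)$ are distinct. Let $x_0$ have support $S$ and lie close to some $e_s$. Its squared magnitudes are close to $1$, so their interpolant is positive. By the Fej\'er--Riesz theorem, the interpolant equals $|\hat x|^2$ for a real $x$ supported in $\{0,\dots,k-1\}$. This $x$ is not equivalent to $x_0$, because $S$ is not a progression. The complex case is the same, with $2k-1$ frequencies and a real trigonometric polynomial of degree less than $k$.

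For deconvolution, interpolate the $k+l-1$ data by a polynomial in $\zeta^\omega$ of degree at most $k+l-2$. Split it into factors of degrees at most $k-1$ and $l-1$. The sumset of their supports has at most $k+l-1$ elements, whereas $|U+V|\ge k+l$. So the factors are not a trivial variant of any pair with supports exactly $U$ and $V$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AT} M. Ak\c{c}akaya and V. Tarokh. New conditions for sparse phase retrieval. arXiv:1310.1351, 2013.
\bibitem{BPamb} R. Beinert and G. Plonka. Ambiguities in one-dimensional discrete phase retrieval from Fourier magnitudes. \emph{J. Fourier Anal. Appl.} 21, 2015.
\bibitem{BPprony} R. Beinert and G. Plonka. Sparse phase retrieval of one-dimensional signals by Prony's method. \emph{Front. Appl. Math. Stat.} 3, 2017.
\bibitem{BE} T. Bendory and D. Edidin. Toward a mathematical theory of the crystallographic phase retrieval problem. \emph{SIAM J. Math. Data Sci.} 2, 2020.
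\bibitem{CRT} E. Cand\`es, J. Romberg and T. Tao. Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information. \emph{IEEE Trans. Inform. Theory} 52, 2006.
\bibitem{CM} S. Choudhary and U. Mitra. Sparse blind deconvolution: what cannot be done. \emph{Proc. IEEE ISIT}, 2014.
\bibitem{ES} D. Edidin and A. Suresh. The generic crystallographic phase retrieval problem. arXiv:2307.06835, 2023.
\bibitem{GGU} F. Gesmundo, A. Grosdos and A. Uschmajew. Identifiability through special linear measurements. Preprint, 2025.
\bibitem{GTT} S. Gortler, L. Theran and D. Thurston. Generic unlabeled global rigidity. arXiv:1806.08688, 2018.
\bibitem{HV} P. Hand and V. Voroninski. Compressed sensing from phaseless Gaussian measurements via linear programming in the natural parameter space. arXiv preprint, 2016.
\bibitem{Harris} J. Harris. Galois groups of enumerative problems. \emph{Duke Math. J.} 46, 1979.
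\bibitem{JOH} K. Jaganathan, S. Oymak and B. Hassibi. Sparse phase retrieval: uniqueness guarantees and recovery algorithms. \emph{IEEE Trans. Signal Process.} 65, 2017.
\bibitem{KK} M. Kech and F. Krahmer. Optimal injectivity conditions for bilinear inverse problems with applications to identifiability of deconvolution problems. \emph{SIAM J. Appl. Algebra Geom.} 1, 2017.
\bibitem{Laz} R. Lazarsfeld. Some applications of the theory of positive vector bundles. In \emph{Complete Intersections}, Lecture Notes in Math. 1092, Springer, 1984.
\bibitem{LLB} Y. Li, K. Lee and Y. Bresler. Identifiability in blind deconvolution with subspace or sparsity constraints. \emph{IEEE Trans. Inform. Theory} 62, 2016.
\bibitem{OE} H. Ohlsson and Y. Eldar. On conditions for uniqueness in sparse phase retrieval. arXiv:1308.5447, 2013.
\bibitem{RCLV} J. Ranieri, A. Chebira, Y. M. Lu and M. Vetterli. Phase retrieval for sparse signals: uniqueness conditions. Preprint, 2013.
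\bibitem{SL} P. Stevenhagen and H. W. Lenstra. Chebotar\"ev and his density theorem. \emph{Math. Intelligencer} 18, 1996.
\bibitem{Tao} T. Tao. An uncertainty principle for cyclic groups of prime order. \emph{Math. Res. Lett.} 12, 2005.
\bibitem{VX} V. Voroninski and Z. Xu. A strong restricted isometry property, with an application to phaseless compressed sensing. \emph{Appl. Comput. Harmon. Anal.} 40, 2016.
\bibitem{Vosper} A. G. Vosper. The critical pairs of subsets of a group of prime order. \emph{J. London Math. Soc.} 31, 1956.
\bibitem{WX} Y. Wang and Z. Xu. Phase retrieval for sparse signals. \emph{Appl. Comput. Harmon. Anal.} 37, 2014.
\bibitem{ZZ} R. Zhang and H. Zhang. Stability of sparse crystallographic phase retrieval. arXiv:2611.40405, 2026.
\end{thebibliography}

\end{document}
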